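\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\V}{\mathbb{V}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Spectral multiplier theorems via on-diagonal heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove H\"ormander multiplier theorems for generators of symmetric Markov semigroups under a hypothesis on the diagonal of the heat kernel alone. If $p_t(x,x)\le C(T/t)^{d/2}p_T(x,x)$ for $t\le T$ and $d<2$, then the generator has a H\"ormander calculus on $L^p$ of every order above $\frac{d}{2-d}|\frac1p-\frac12|$. We assume no metric, no off-diagonal decay and no locality. The order is optimal for all $d<2$ and all $p$. For every $d\ge2$ there is a reversible Markov chain with $p_t(x,x)\cong(1+t)^{-d/2}$ which has no H\"ormander calculus on any $L^p$, $p\neq2$. If $p_t(x,x)$ is independent of $x$, as for convolution semigroups on unimodular groups, a multiplier theorem holds for all $d$.
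\end{abstract}

\maketitle

\section{Introduction}

For $\beta>0$ let $\Hor^\beta_\infty$ be the class of functions $F:(0,\infty)\to\mathbb C$ with
\[ \|F\|_\beta=\|F\circ\exp\|_{C^\beta(\R)}<\infty, \]
where $C^\beta$ is the H\"older--Zygmund space. We put $F(0)=0$. A self-adjoint operator $A\ge0$ is said to have an $\Hor^\beta_\infty$ calculus on $L^p$ if $\|F(A)\|_{p\to p}\le C\|F\|_\beta$. By H\"ormander's theorem \cite{Ho} and interpolation, the Laplacian on $\R^n$ has such a calculus for $1<p<\infty$ and $\beta>n|\frac1p-\frac12|$.

The extensions of this theorem to other operators rest on information about the heat kernel \emph{off} the diagonal. This may be a Gaussian bound \cite{Chr,MM,Al,DOS}, a generalized Gaussian bound \cite{Bl,KU}, or polynomial decay \cite{He,COSY,Me}, always with respect to a given metric. Kriegler and Weis \cite{KW} showed that, in the presence of an $H^\infty$ calculus, $R$-bounds for $e^{-zA}$ on the right half plane can take the place of kernel bounds. In their examples these $R$-bounds are again derived from off-diagonal estimates.

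The number of derivatives in these theorems is governed by a dimension, and a dimension can already be read off the \emph{diagonal} of the heat kernel. In this paper we determine when the diagonal is enough.

Let $(X,\mu)$ be a $\sigma$-finite measure space with $L^2(X)$ separable. We write $dy$ for $d\mu(y)$. Let $A\ge0$ be self-adjoint, and suppose that $e^{-tA}$ has a jointly measurable kernel $p_t(x,y)=p_t(y,x)\in[0,\infty)$ with
\begin{equation}\label{markov}
\int p_t(x,y)\,dy=1,\qquad \int p_s(x,z)p_t(z,y)\,dz=p_{s+t}(x,y)
\end{equation}
for all $s,t>0$ and $x,y\in X$. Our hypothesis is that, for some $d>0$ and $C_0\geq1$,
\begin{equation}\label{diag}
p_t(x,x)\le C_0\,(T/t)^{d/2}\,p_T(x,x)\qquad(x\in X,\ 0<t\le T).
\end{equation}
It holds, for instance, if $p_t(x,x)\cong t^{-d/2}$ or $p_t(x,x)\cong(1+t)^{-d/2}$. Note that \eqref{diag} does not compare different points of $X$.

\begin{thm}\label{main}
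Assume \eqref{diag} with $d<2$, and put
\[ D=\frac{d}{2-d}. \]
Let $B=A$ or, more generally, let $B\ge0$ be self-adjoint with $|e^{-tB}f|\le e^{-tA}|f|$ for all $t>0$ and $f\in L^2$.
\begin{enumerate}
\item If $\beta>D/2$, then $\|F(B)\|_{L^1\to L^{1,\infty}}\le C\|F\|_\beta$.
\item If $1<p<\infty$ and $\beta>D|\frac1p-\frac12|$, then $B$ has an $\Hor^\beta_\infty$ calculus on $L^p$.
\end{enumerate}
The constants depend only on $C_0,d,\beta,p$.
\end{thm}

The $R$-bounds of \cite{KW} follow, see Corollary \ref{Rbdd}. Neither the order nor the restriction $d<2$ can be improved.

\begin{thm}\label{sharp}
For every $d>0$ there is an irreducible symmetric Markov chain on a countable set, with counting measure and bounded generator $A$, such that $p_t(x,x)\cong(1+t)^{-d/2}$ for all $x$ and $t$, and such that the following holds for all $p\in(1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item If $d<2$, then $A$ has no $\Hor^\beta_\infty$ calculus on $\ell^p$ for $\beta<D|\frac1p-\frac12|$.
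\item If $d\ge2$, then $A$ has no $\Hor^\beta_\infty$ calculus on $\ell^p$ for any $\beta$.
\end{enumerate}
\end{thm}

In these examples $p_t(x,x)$ is independent of $x$ up to a bounded factor. If it is exactly independent of $x$, the obstruction disappears.

\begin{thm}\label{homog}
Assume \eqref{diag} with some $d>0$, and assume that $p_t(x,x)$ does not depend on $x$. If $\beta\ge2^{(d+7)/2}$, then $\|F(A)\|_{L^1\to L^{1,\infty}}\le C\|F\|_\beta$, and $A$ has an $\Hor^\beta_\infty$ calculus on $L^p$ for all $1<p<\infty$.
\end{thm}

Thus the generator of a symmetric convolution semigroup with continuous densities $\nu_t$ on a second countable unimodular group has a H\"ormander calculus as soon as $\nu_t(e)\le C\nu_{2t}(e)$. We do not claim that the order in Theorem \ref{homog} is optimal.

Let us compare these results with the closest earlier work. The number $D$ is the dimension of $\mu$ with respect to effective resistance. For \emph{local} resistance forms, volume estimates in the resistance metric are known to give sub-Gaussian upper bounds \cite{Ku,BCK,Ki}, and \cite{DOS} then gives the order $D/2$. Such bounds are not available under \eqref{diag}, which allows long jumps distributed according to a very singular measure. For kernels with only a moment of small order, Hebisch \cite{He} proved a multiplier theorem on doubling metric spaces. Its order is exponential in the quotient of the dimension by the order of the moment. The point of Theorem \ref{main} is that no structure has to be given in advance, and that arbitrary jumps cost no additional derivative. In Theorem \ref{homog} the new step is the construction of a metric to which a theorem of Hebisch's type applies.

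The article is organized as follows. Section \ref{sec-res} extracts from \eqref{diag} a Harnack inequality and an oscillation estimate for the resolvent kernel. Section \ref{sec-single} contains the sharp estimate at one scale. Its main idea is to control long jumps by their total flux out of a cell, which is a capacity, instead of pointwise. In Section \ref{sec-weak} we sum over the scales and prove Theorem \ref{main}. Theorem \ref{homog} is proved in Section \ref{sec-homog}. Section \ref{sec-ex} contains examples and the proof of Theorem \ref{sharp}.

\section{The resolvent kernel}\label{sec-res}

In Sections \ref{sec-res}--\ref{sec-weak} we assume \eqref{diag} with $d<2$. We put
\[ \gamma=d/2,\qquad \kappa=1-\gamma,\qquad\text{so that } D=\gamma/\kappa. \]
Let $\En$ be the Dirichlet form of $A$, let $\V$ be its real domain, and let $\En_T(f,g)=\langle f,g\rangle+T\En(f,g)$. We abbreviate $\En(f,f)$ to $\En(f)$. The operator $R_T=(1+TA)^{-1}$ has the symmetric probability kernel
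\[ k_T(x,y)=\int_0^\infty e^{-s}p_{sT}(x,y)\,ds. \]
The function $t\mapsto p_t(x,x)=\|p_{t/2}(x,\cdot)\|_2^2$ is positive, non-increasing and convex, by the spectral theorem. Since $\gamma<1$, \eqref{diag} shows that $k_T(x,x)<\infty$. Hence $k_T(x,y)\le(k_T(x,x)k_T(y,y))^{1/2}$ is finite everywhere. Define
\[ V_T(x)=\frac1{k_T(x,x)},\qquad h_T(x,y)=\frac{k_T(x,y)}{k_T(x,x)}. \]
One may think of $h_T(x,y)$ as the probability of reaching $x$ from $y$ before an exponential time of mean $T$. For $S\le T$, \eqref{diag} and \eqref{markov} give
\begin{gather}
V_S(x)\le V_T(x)\le C_0(T/S)^\gamma V_S(x),\label{vol}\\
k_T(x,y)=\frac ST\,k_S(x,y)+\Bigl(1-\frac ST\Bigr)\int k_S(x,z)k_T(z,y)\,dz.\label{res}
\end{gather}

The first lemma is classical potential theory. We include a proof, since $X$ carries no topology.

\begin{lem}\label{harnack}
After removing a null set from $X$, we have for all $x,y,z$ and $S\le T$:
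\begin{enumerate}
\item $k_T(y,z)\ge h_S(x,y)\,k_T(x,z)$.
\item $h_S(x,y)\le h_T(x,y)\le1$ and $h_T(x,y)V_T(y)\le V_T(x)$.
\item $h_T(x,y)h_T(y,z)\le h_T(x,z)$.
\item $\int h_T(x,y)\,dy=V_T(x)$ and $\En(h_T(x,\cdot))\le V_T(x)/T$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\epsilon,\epsilon'\to0$,
\[ \En_T\bigl(R_Tp_\epsilon(x,\cdot),R_Tp_{\epsilon'}(y,\cdot)\bigr)=\int_0^\infty e^{-s}p_{sT+\epsilon+\epsilon'}(x,y)\,ds\longrightarrow k_T(x,y). \]
Thus $R_Tp_\epsilon(x,\cdot)$ converges in $\V$, and its limit is $k_T(x,\cdot)$. For $f\in\V$ and every $x$ we obtain
\begin{equation}\label{repr}
\tilde f(x):=\lim_{\epsilon\to0}\int p_\epsilon(x,z)f(z)\,dz=\En_T(f,k_T(x,\cdot)).
\end{equation}
We have $\tilde f=f$ almost everywhere, and $\tilde f=k_T(y,\cdot)$ everywhere if $f=k_T(y,\cdot)$.

Remove a null set outside of which $\widetilde{f^+}=(\tilde f)^+$ for all $f$ in a countable dense subset of $\V$. If $f_n\to f$ in $\V$, then $f_n^+\to f^+$ weakly in $\V$. By \eqref{repr}, the identity $\widetilde{f^+}=(\tilde f)^+$ therefore holds everywhere for all $f\in\V$.

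Let $w=h_T(x,y)k_T(x,\cdot)-k_T(y,\cdot)$, so that $w(x)=0$. By the Markov property and \eqref{repr},
\[ \En_T(w^+)\le\En_T(w,w^+)=h_T(x,y)w^+(x)-w^+(y)\le0. \]
Hence $w\le0$ everywhere. This is (1) for $S=T$, and \eqref{res} extends it to $S<T$.

Taking $z=x$ in (1) gives $h_S\le h_T$. Integrating (1) in $z$ gives $h_T\le1$, and $h_T(y,x)\le1$ is the last claim of (2). Part (3) is (1) with $S=T$ and the points renamed. Finally $\En_T(h_T(x,\cdot))=V_T(x)$ by \eqref{repr}, which gives (4).
\end{proof}

\begin{lem}\label{osc}
Let $\psi=h_T(a,\cdot)$ with $a\in X$, or $\psi=\min(R_Tf,1)$ with $f\ge0$. Then for $S\le T$ and all $y$,
\[ \int k_S(y,z)\,|\psi(y)-\psi(z)|\,dz\le3C_0(S/T)^\kappa. \]
\end{lem}

\begin{proof}
In both cases $0\le\psi\le1$ and $\psi(z)\ge h_T(y,z)\psi(y)$, by Lemma \ref{harnack}. So $(\psi(y)-\psi(z))^+\le1-h_T(y,z)$. By \eqref{res} with $x=y$, and by \eqref{vol},
\[ \int k_S(y,z)(1-h_T(y,z))\,dz\le\frac ST\,\frac{V_T(y)}{V_S(y)}\le C_0(S/T)^\kappa. \]
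Moreover \eqref{res} gives $(1-S/T)R_S\psi\le\psi$, so that $R_S\psi(y)-\psi(y)\le S/T$. Now use $|b|=2b^+-b$ with $b=\psi(y)-\psi(z)$.
\end{proof}

By Lemma \ref{harnack} (3), the function
\[ \sigma_T(x,y)=\max\{1-h_T(x,y),\,1-h_T(y,x)\} \]
is a pseudo-metric.

\begin{lem}\label{geom}
\begin{enumerate}
\item If $h_T(x,y)\ge a>0$, then $V_T(y)\cong V_T(x)$ and $h_T(y,x)\gtrsim1$, with constants depending on $a$.
\item $\mu\{y:\sigma_T(x,y)\le\frac18\}\gtrsim V_T(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $h_S(x,y)k_S(x,\cdot)$ has integral $h_S(x,y)$ and lies below both $k_S(x,\cdot)$ and $k_S(y,\cdot)$. Integrate the inequality $|\psi(x)-\psi(y)|\le|\psi(x)-\psi(z)|+|\psi(z)-\psi(y)|$ against it, for $\psi=h_T(x,\cdot)$ and for $\psi=h_T(y,\cdot)$. Lemma \ref{osc} gives
\begin{equation}\label{decay}
h_S(x,y)\,\sigma_T(x,y)\le6C_0(S/T)^\kappa\qquad(S\le T).
\end{equation}

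(1) We have $V_T(y)\le V_T(x)/a$. By \eqref{decay} there is a $\Lambda$, depending on $a$, with $h_{\Lambda T}(y,x)\ge\frac12$. Then
\[ V_T(x)\le V_{\Lambda T}(x)\le2V_{\Lambda T}(y)\lesssim V_T(y). \]
Finally $h_T(y,x)=h_T(x,y)V_T(y)/V_T(x)$.

(2) Let $S=cT$ and $S'=cS$, with $c$ a small constant. By \eqref{decay}, $\sigma_T(x,\cdot)\le\frac18$ on the set $E=\{h_S(x,\cdot)\ge\frac12\}$. By Lemma \ref{osc}, $\int_Ek_{S'}(x,y)\,dy\ge\frac12$. As $k_{S'}(x,\cdot)\le1/V_{S'}(x)$, we get $\mu(E)\ge V_{S'}(x)/2\gtrsim V_T(x)$.
\end{proof}

\section{Estimates at a single scale}\label{sec-single}

Our hypotheses are invariant under $(A,B)\mapsto(tA,tB)$, so it suffices to study functions of
\[ P=(1+B)^{-1}. \]
Since $|Pf|\le R_1|f|$, the operator $P$ has a kernel dominated by $k_1$. The use of $e^{isP}$ goes back to Dixmier \cite{Di}, and that of commutators on amalgam spaces to Jensen and Nakamura \cite{JN}.

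\subsection{An amalgam norm}

Fix $T\ge1$. Choose a maximal family $(x_i)$ with $\sigma_T(x_i,x_j)>\frac14$ for $i\ne j$. The $\sigma_T$-balls of radius $\frac18$ around the $x_i$ are disjoint and have positive measure, so the family is countable. Write $h_i=h_T(x_i,\cdot)$ and $V_i=V_T(x_i)$. By maximality there is a measurable partition of $X$ into sets $Q_i\subset\{h_i\ge\frac34\}$. Put
\[ U_i=\{h_i>\tfrac12\},\qquad U_i'=\{h_i>\tfrac14\},\qquad U_i''=\{h_i>\tfrac18\}, \]
and write $i\sim j$ if $U_i''\cap U_j''\ne\emptyset$.

Let $i\sim j$. Lemma \ref{geom} (1) and Lemma \ref{harnack} (3) show that $V_j\cong V_i$, and that the ball of radius $\frac18$ around $x_j$ lies in $\{h_i\ge c\}$. The latter set has measure at most $V_i/c$. By Lemma \ref{geom} (2), each $i$ thus has a bounded number of neighbours $j\sim i$. In particular the sets $U_i''$ have bounded overlap.

Let $\eta_i=\min\{1,(4h_i-2)^+\}$. This function equals $1$ on $Q_i$ and vanishes off $U_i$. Define
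\[ N(u)=\sum_iV_i^{1/2}\|\eta_iu\|_2. \]
As $\mu(Q_i)\le\frac43V_i$, we have
\begin{equation}\label{N1}
\|u\|_1\lesssim\sum_iV_i^{1/2}\|u\|_{L^2(Q_i)}\le N(u).
\end{equation}

\begin{lem}\label{amalgam}
For $f\in L^1\cap L^2$ and $u\in L^2$,
\begin{gather}
N(Pf)\lesssim T^{\gamma/2}\|f\|_1,\label{N2}\\
\sum_iV_i^{1/2}\|[\eta_i,P]u\|_2\le C_1T^{-\kappa}N(u).\label{N3}
\end{gather}
\end{lem}

\begin{proof}
Let $v=R_1g$ with $g\ge0$, and let $y\in U_i$. If $\sigma_1(y,y')\le\frac18$, then $v(y')\ge v(y)/2$ and $y'\in U_i'$, by Lemma \ref{harnack}. By Lemma \ref{geom} and \eqref{vol}, these points $y'$ form a set of measure $\gtrsim V_1(y)\gtrsim T^{-\gamma}V_i$. Hence $\sup_{U_i}v\lesssim T^\gamma V_i^{-1}\int_{U_i'}v$, and so
\begin{equation}\label{RH}
V_i^{1/2}\|R_1g\|_{L^2(U_i)}\lesssim T^{\gamma/2}\int_{U_i'}R_1g.
\end{equation}
Summing over $i$ with $g=|f|$ proves \eqref{N2}.

Next we bound the flux out of a cell. Let $\chi_j$ be the indicator function of $X\setminus U_j''$. Then
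\begin{equation}\label{flux}
\begin{split}
\int_{U_j'}R_1\chi_j&\le32\iint k_1(y,z)\,(h_j(y)-h_j(z))^2\,dy\,dz\\
&=64\langle(1-R_1)h_j,h_j\rangle\le64\,\En(h_j)\le64\,V_j/T.
\end{split}
\end{equation}

To prove \eqref{N3}, write $u=\sum_ju_j$ with $u_j=1_{Q_j}u$. The kernel of $[\eta_i,P]$ is dominated by the symmetric kernel $4k_1(y,z)|h_i(y)-h_i(z)|$. Lemma \ref{osc} and Schur's test give $\|[\eta_i,P]\|_{2\to2}\lesssim T^{-\kappa}$. Therefore
\[ \sum_i\sum_{j\sim i}V_i^{1/2}\|[\eta_i,P]u_j\|_2\lesssim T^{-\kappa}\sum_jV_j^{1/2}\|u_j\|_2. \]
If $j\not\sim i$, then $\eta_iu_j=0$ and $U_i'\subset X\setminus U_j''$. Fix $j$. We use in turn \eqref{RH} with the bounded overlap, the symmetry of $R_1$, \eqref{RH} once more, and \eqref{flux}:
\begin{align*}
\sum_{i\not\sim j}V_i^{1/2}\|[\eta_i,P]u_j\|_2
&\lesssim T^{\gamma/2}\int\chi_j\,R_1|u_j|\\
&\le T^{\gamma/2}\|u_j\|_2\,\|R_1\chi_j\|_{L^2(U_j)}\\
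&\lesssim T^{\gamma}V_j^{-1/2}\|u_j\|_2\int_{U_j'}R_1\chi_j
\;\lesssim\;T^{-\kappa}V_j^{1/2}\|u_j\|_2.
\end{align*}
Sum over $j$ and use \eqref{N1}.
\end{proof}

\subsection{Bounds on $L^1$}

\begin{prop}\label{trig}
We have $\|e^{isP}\|_{1\to1}\lesssim(1+|s|)^{D/2+1}$ for $s\in\R$. If $G(\lambda)=\sum_{|n|\le m}c_ne^{in\lambda}$ with $m\ge1$, then
\[ \|G(P)P\|_{1\to1}\lesssim m^{D/2}\log(2m)\,\|G\|_\infty. \]
\end{prop}

\begin{proof}
By \eqref{N3}, $P$ is bounded on the Banach space with norm $N(u)+\|u\|_2$. Hence $e^{isP}$ is a norm continuous group on this space. Insert \eqref{N3} into Duhamel's formula
\begin{equation}\label{duh}
[\eta,e^{isP}]=i\int_0^se^{i(s-r)P}[\eta,P]e^{irP}\,dr
\end{equation}
with $\eta=\eta_i$. Since $e^{isP}$ is unitary, Gronwall's lemma gives
\begin{equation}\label{gron}
N(e^{isP}u)\le\exp(C_1T^{-\kappa}|s|)\,N(u).
\end{equation}
Choose $T^\kappa=1+|s|$. Then \eqref{N1} and \eqref{N2} give $\|e^{isP}P\|_{1\to1}\lesssim(1+|s|)^{D/2}$. The first claim follows by integration in $s$.

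For the second claim choose $T^\kappa=m$, and put $G_r^\pm(\lambda)=\sum_{\pm n>r}c_ne^{in\lambda}$. By \eqref{duh},
\[ [\eta_i,G(P)]=\sum_\pm\pm i\int_0^mG_r^\pm(P)\,e^{\mp irP}[\eta_i,P]e^{\pm irP}\,dr. \]
The $L^1$ bound for the Dirichlet kernel gives $\|G^\pm_r\|_\infty\lesssim\log(2m)\|G\|_\infty$. In the definition of $N$, the operators to the left of the commutator enter only through their norms on $L^2$. Thus \eqref{N3} and \eqref{gron} yield
\begin{align*}
N(G(P)u)&\le\|G\|_\infty N(u)+\sum_iV_i^{1/2}\|[\eta_i,G(P)]u\|_2\\
&\lesssim\log(2m)\|G\|_\infty N(u).
\end{align*}
Take $u=Pf$ and use \eqref{N1}, \eqref{N2} and $T^{\gamma/2}=m^{D/2}$.
\end{proof}

\begin{cor}\label{single}
Let $\beta>D/2$. There is an $\epsilon>0$ such that the following holds for all $F\in C^\beta$ supported in $[\frac12,2]$ and all $S>0$.
\begin{enumerate}
\item $\|F(SB)\|_{1\to1}\lesssim\|F\|_{C^\beta}$.
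\item If $0\le\eta\le1$ and $\int k_S(y,z)|\eta(y)-\eta(z)|\,dz\le\theta$ for all $y$, then $\|[\eta,F(SB)]\|_{1\to1}\lesssim\theta^\epsilon\|F\|_{C^\beta}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may take $S=1$ and $\|F\|_{C^\beta}=1$. Then $F(B)=G(P)P$, where $G$ is $2\pi$-periodic and $\|G\|_{C^\beta}\lesssim1$. Write $G=\sum_{n\geq0}G_n$, with trigonometric polynomials $G_n$ of degree at most $2^n$ and $\|G_n\|_\infty\lesssim2^{-n\beta}$. Fix $\beta'\in(D/2,\beta)$. Proposition \ref{trig} gives $\|G_n(P)P\|_{1\to1}\lesssim2^{n(\beta'-\beta)}$, which proves (1).

In (2) we have $\|[\eta,P]\|_{1\to1}\le\theta$. By \eqref{duh} and Proposition \ref{trig}, $\|[\eta,e^{isP}]\|_{1\to1}\lesssim(1+|s|)^{D+3}\theta$. Therefore
\[ \|[\eta,G_n(P)P]\|_{1\to1}\lesssim2^{-n\beta}\min\{2^{n\beta'},2^{n(D+4)}\theta\}. \]
For small $\epsilon$, the sum over $n$ is $\lesssim\theta^\epsilon$.
\end{proof}

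\section{The weak type estimate and the $\Hor^\beta_\infty$ calculus}\label{sec-weak}

As in \cite{DM}, we smooth the bad part of a Calder\'on--Zygmund decomposition by an approximate identity adapted to the operator. Here the decomposition itself also comes from the resolvent.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\|F\|_\beta\le1$. Write $F=\sum_{l\in\Z}F_l(2^l\cdot)$, where the $F_l$ are supported in $[\frac12,2]$ and bounded in $C^\beta$. The operators $M=\sum_{|l|\le J}F_l(2^lB)$ are uniformly bounded on $L^2$ and converge strongly to $F(B)$. So it suffices to bound $M$ uniformly in $J$.

Let $0\le f\in L^1\cap L^2$ and $\tau>0$. Put
\[ \Omega=\Bigl\{\sup_{j\in\Z}R_{2^j}f>\tau/2\Bigr\}. \]
Each $R_Tf$ is an average of the ergodic means $\frac1t\int_0^te^{-sA}f\,ds$. The maximal ergodic theorem \cite[VIII.7]{DS} therefore gives $\mu(\Omega)\lesssim\|f\|_1/\tau$.

Let $j(x)$ be the largest $j\le J$ with $R_{2^j}f(x)>\tau$. Let $f_j=f1_{\{j(x)=j\}}$, and let $g$ be the restriction of $f$ to the set where no such $j$ exists. Since $R_Tf\to f$ in $L^2$ as $T\to0$, we have $g\le\tau$ almost everywhere. With $P_j=(1+2^jB)^{-1}$, decompose
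\[ f=\Bigl(g+\sum_{j<J}P_jf_j\Bigr)+\Bigl(f_J+\sum_{j<J}(1-P_j)f_j\Bigr)=:f^{\mathrm g}+f^{\mathrm b}. \]

\emph{The good part.} Let $i\le j$. By \eqref{res} we have $R_{2^j}\le2R_{2^{j+1}}$ and $R_{2^i}R_{2^{j+1}}\le2R_{2^{j+1}}$, as inequalities between kernels. Hence $R_{2^i}R_{2^j}\le4R_{2^{j+1}}$. For $j<J$ we have $R_{2^{j+1}}f\le\tau$ wherever $f_j\ne0$. Thus
\begin{align*}
\Bigl\|\sum_{j<J}R_{2^j}f_j\Bigr\|_2^2&\le2\sum_{j<J}\sum_{i\le j}\int f_j\,R_{2^j}R_{2^i}f_i\\
&\le8\sum_{j<J}\int f_j\,R_{2^{j+1}}f\le8\tau\|f\|_1.
\end{align*}
So $\|f^{\mathrm g}\|_2^2\lesssim\tau\|f\|_1$, and $\mu\{|Mf^{\mathrm g}|>\tau\}\lesssim\|f\|_1/\tau$.

\emph{The bad part.} For $j<J$ we have $F_l(2^lB)(1-P_j)=F_{l,j}(2^lB)$, where
\[ F_{l,j}(\lambda)=F_l(\lambda)\,\frac{2^{j-l}\lambda}{1+2^{j-l}\lambda},\qquad\|F_{l,j}\|_{C^\beta}\lesssim\min\{1,2^{j-l}\}. \]
Put $F_{l,J}=F_l$. If $l>j$, then $j<J$, and Corollary \ref{single} (1) gives
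\[ \|F_{l,j}(2^lB)f_j\|_1\lesssim2^{j-l}\|f_j\|_1. \]
If $l\le j$, let $\eta=(2\min\{R_{2^j}f/\tau,1\}-1)^+$. Then $\eta f_j=f_j$, and $\eta=0$ off $\Omega$. So $F_{l,j}(2^lB)f_j=-[\eta,F_{l,j}(2^lB)]f_j$ off $\Omega$. By Lemma \ref{osc} and Corollary \ref{single} (2),
\[ \|F_{l,j}(2^lB)f_j\|_{L^1(X\setminus\Omega)}\lesssim2^{(l-j)\kappa\epsilon}\|f_j\|_1. \]
Summing over $l$ and $j$ gives $\|Mf^{\mathrm b}\|_{L^1(X\setminus\Omega)}\lesssim\|f\|_1$. This proves (1).

(2) By duality we may assume $p<2$. Choose $\beta'>D/2$ with $\vartheta\beta'<\beta$, where $\vartheta=\frac2p-1$. A Littlewood--Paley decomposition of $F\circ\exp$ gives $F=\sum_{n\ge0}F^{(n)}$, with
\[ \|F^{(n)}\|_\infty\lesssim2^{-n\beta}\|F\|_\beta,\qquad\|F^{(n)}\|_{\beta'}\lesssim2^{n(\beta'-\beta)}\|F\|_\beta. \]
Marcinkiewicz interpolation between (1) and the spectral theorem gives $\|F^{(n)}(B)\|_{p\to p}\lesssim2^{n(\vartheta\beta'-\beta)}\|F\|_\beta$. This is summable.
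\end{proof}

Let $\Hor^\beta_2$ be the H\"ormander class defined by local $W^\beta_2$ norms, as in \cite{KW}.

\begin{cor}\label{Rbdd}
Let $B$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For $\beta>D/2$ and $\operatorname{Re}z>0$ we have $\|e^{-zB}\|_{1\to1}\lesssim(|z|/\operatorname{Re}z)^\beta$.
\item For $1<p<\infty$ and $\beta>D|\frac1p-\frac12|+\frac12$, the set $\{F(B):\|F\|_{\Hor^\beta_2}\le1\}$ is $R$-bounded on $L^p$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By scaling let $|z|=1$. Apply Corollary \ref{single} (1) to the dyadic pieces of $e^{-z\lambda}-e^{-\lambda}$. After rescaling, the piece at $\lambda\cong2^l$ has $C^\beta$ norm $\lesssim2^l$ if $l\le0$, and $\lesssim2^{l\beta}e^{-c2^l\operatorname{Re}z}$ if $l>0$.

(2) We use the following case of \cite[Theorem 6.1]{KW}. A $0$-sectorial operator on a closed subspace of $L^p$ with a bounded $H^\infty$ calculus and with $\|B^{it}\|\lesssim(1+|t|)^\alpha$ has an $R$-bounded $\Hor^\beta_2$ calculus for $\beta>\alpha+\frac12$. By Theorem \ref{main} this applies on the closure of the range of $B$, for every $\alpha>D|\frac1p-\frac12|$. That subspace is complemented by the kernel of $B$.
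\end{proof}

\section{Semigroups with constant diagonal}\label{sec-homog}

In this section $d>0$ is arbitrary and $p_t(x,x)=\phi(t)$. Then $p_t(x,y)\le\phi(t)$. We first show that \eqref{diag} produces a doubling metric. This is akin to the passage from return probabilities to approximate groups in \cite{Ta}.

\begin{lem}\label{metric}
There are a measurable pseudo-metric $\rho:X\times X\to[0,\infty]$ and an $\epsilon>0$ such that, for all $x,y\in X$ and $r,t>0$,
\begin{gather}
\mu(B_\rho(x,r))\cong1/\phi(r^2),\label{m1}\\
\int_{\rho(x,z)>r}p_t(x,z)\,dz\lesssim t/r^2,\label{m2}\\
\|p_t(x,\cdot)-p_t(y,\cdot)\|_1\lesssim(\rho(x,y)/\sqrt t)^\epsilon.\label{m3}
\end{gather}
\end{lem}

\begin{proof}
Consider the pseudo-metrics
\[ \delta_T(x,y)=\Bigl(1-\frac{p_T(x,y)}{\phi(T)}\Bigr)^{1/2}=\frac{\|p_{T/2}(x,\cdot)-p_{T/2}(y,\cdot)\|_2}{\sqrt{2\phi(T)}}, \]
and let $\rho=\sup_{T>0}\sqrt T\,\delta_T$. By continuity it suffices to take rational $T$, so $\rho$ is measurable. Convexity and \eqref{diag} give $-\phi'(T)\le2\phi(T/2)/T\lesssim\phi(T)/T$. Hence
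\begin{equation}\label{m4}
\int p_t(x,z)\delta_T(x,z)^2\,dz=1-\frac{\phi(T+t)}{\phi(T)}\lesssim\frac tT.
\end{equation}

Suppose $\delta_t(x,y)\le\frac12$. The function $\min\{p_{t/2}(x,\cdot),p_{t/2}(y,\cdot)\}$ has integral at least $p_t(x,y)/\phi(t/2)\gtrsim1$. Integrate $\delta_T(x,y)\le\delta_T(x,z)+\delta_T(z,y)$ against it. By \eqref{m4} we get $\delta_T(x,y)\lesssim\sqrt{t/T}$ for all $T$. Thus
\[ \{\rho\le\tfrac12\sqrt t\}\subset\{\delta_t\le\tfrac12\}\subset\{\rho\le C\sqrt t\}. \]
The second inclusion and \eqref{m4} give \eqref{m2}. The first gives the upper bound in \eqref{m1}, because $p_t\ge\frac34\phi(t)$ where $\delta_t\le\frac12$. The lower bound follows from \eqref{m2} with $t=cr^2$ and from $p_t\le\phi(t)$.

For \eqref{m3} we may assume $b=\rho(x,y)/\sqrt t\le1$. By the definition of $\rho$,
\[ \|p_t(x,\cdot)-p_t(y,\cdot)\|_2\le b\sqrt{\phi(t)}. \]
Use the Cauchy--Schwarz inequality on $B_\rho(x,\Lambda\sqrt t)$, $\Lambda\ge2$, and \eqref{m2} outside this ball. The left side of \eqref{m3} is then $\lesssim\Lambda^{d/2}b+\Lambda^{-2}$. Optimize in $\Lambda$.
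\end{proof}

The classes of the relation $\rho<\infty$ have positive measure, and they are invariant under the semigroup by \eqref{m2}. So we may assume that $\rho$ is finite. The functions $e^{-tA}f$, $f\in L^2$, are $\rho$-Lipschitz. Hence, after points at distance zero are identified, $(X,\rho,\mu)$ is a space of homogeneous type on which continuous functions are dense in $L^2$.

From here on the result is essentially Hebisch's \cite{He}. Since that paper is unpublished, we give a proof. It proceeds by a bootstrap in the exponent, of the kind used in \cite{SS}.

\begin{lem}\label{boot}
Let $\nu$ be the least integer larger than $(d+1)/2$, and let $n=2^{\nu+1}-2$. Then $P=e^{-tA}$ satisfies $\|e^{isP}\|_{1\to1}\lesssim(1+|s|)^n$, uniformly in $t>0$.
\end{lem}

\begin{proof}
Rescaling time and measure, we may assume $t=1$ and $\phi(1)=1$. Balls of radius $r\ge1$ then have measure $\lesssim r^d$. Let $\Delta=\frac1{2\nu}$, so that $d\Delta<1-\Delta$, and write $\langle s\rangle=1+|s|$. Suppose that $\|e^{isP}\|_{q\to q}\lesssim\langle s\rangle^a$, and let $\frac1{q_0}=\frac1q+\Delta\le1$. We claim that
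\[ \|e^{isP}\|_{q_0\to q_0}\lesssim\langle s\rangle^{2a+2}. \]
Starting from $q=2$ and $a=0$, the lemma follows after $\nu$ steps.

Let $\Theta$ satisfy $|\Theta|\lesssim1$ and have Lipschitz constant $\lesssim1/r$, where $r\ge1$. By \eqref{m2}, $[\Theta,P]$ has norm $\lesssim1/r$ on every $L^p$. Its kernel is bounded, so interpolation gives $\|[\Theta,P]\|_{q_0\to q}\lesssim r^{\Delta-1}$. Likewise $\|P\|_{q_0\to q}\le1$. By \eqref{duh}, the operator $W=e^{isP}P$ satisfies
\begin{equation}\label{W}
\|W\|_{q_0\to q}\lesssim\langle s\rangle^a,\qquad\|[\Theta,W]\|_{q_0\to q}\lesssim\langle s\rangle^{2a+1}r^{\Delta-1}.
\end{equation}

For $r=2^l$, $l\ge0$, take a maximal $r$-separated set $(x_i)$ and a partition of $X$ into sets $Q_i\subset\{\rho(x_i,\cdot)\le r\}$. Put $\Theta_i=\min\{1,(2-\rho(x_i,\cdot)/r)^+\}$. On functions of bounded support define $W_l=\sum_i\Theta_iW1_{Q_i}$. With independent random signs $\varepsilon_i$,
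\[ W-W_l=\sum_i[W,\Theta_i]1_{Q_i}=\mathbb E\,\Bigl[W,\sum_i\varepsilon_i\Theta_i\Bigr]\sum_j\varepsilon_j1_{Q_j}. \]
The supports of the $\Theta_i$ have bounded overlap. So \eqref{W} gives
\[ \|W-W_l\|_{q_0\to q}\lesssim\langle s\rangle^{2a+1}2^{-l(1-\Delta)}. \]
The operator $W_{l+1}-W_l$ enlarges supports by at most $C2^l$. Split the input along the $Q_i$ and use H\"older's inequality on balls of radius $C2^l$. This gives
\[ \|W_{l+1}-W_l\|_{q_0\to q_0}\lesssim2^{ld\Delta}\|W_{l+1}-W_l\|_{q_0\to q}, \]
and in the same way $\|W_0\|_{q_0\to q_0}\lesssim\|W_0\|_{q_0\to q}$. Summing over $l$ yields $\|W\|_{q_0\to q_0}\lesssim\langle s\rangle^{2a+1}$. The claim follows from $e^{isP}=1+i\int_0^se^{is'P}P\,ds'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
We have $\beta\ge2^{\nu+2}>2n+2$. Let $\|F\|_\beta\le1$, and decompose $F$ as in Section \ref{sec-weak}. With $t=2^l$ and $P=e^{-tA}$, write $F_l(2^lA)=G_l(P)P$. Here $G_l$ is $2\pi$-periodic, and its Fourier coefficients satisfy $|c_m|\lesssim(1+|m|)^{-\beta}$. By Lemma \ref{boot}, \eqref{duh} and \eqref{m2},
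\[ \|G_l(P)\|_{1\to1}\lesssim1,\qquad\|[\Theta,G_l(P)]\|_{1\to1}\lesssim\sqrt t/r \]
for $\Theta=\min\{1,\rho(z,\cdot)/r\}$. The kernel of $F_l(2^lA)$ is $K_l(\cdot,z)=G_l(P)p_t(z,\cdot)$. So \eqref{m2} and \eqref{m3} give
\[ \|\Theta K_l(\cdot,z)\|_1\lesssim\frac{2^{l/2}}r,\qquad\|K_l(\cdot,z)-K_l(\cdot,z')\|_1\lesssim\Bigl(\frac{\rho(z,z')}{2^{l/2}}\Bigr)^\epsilon. \]
Consequently every finite sum $K=\sum_{|l|\le J}K_l$ satisfies
\[ \int_{\rho(y,z)>2\rho(z,z')}|K(y,z)-K(y,z')|\,dy\lesssim1. \]
On a space of homogeneous type, an $L^2$-bounded operator whose kernel satisfies this condition is of weak type $(1,1)$ \cite[Chapter III]{CW}. The bound is uniform in $J$. Interpolation and duality complete the proof.
\end{proof}

\section{Examples and counterexamples}\label{sec-ex}

\subsection{Comparable Dirichlet forms}

The proof of Theorem \ref{main} uses \eqref{diag} only through $k_T(x,x)<\infty$ and \eqref{vol}. By \eqref{repr},
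\[ V_T(x)=\min\{\|f\|_2^2+T\En(f):\tilde f(x)=1\}. \]
So these properties persist when the form and the measure are replaced by comparable ones.

For example, let $\frac12<s\le1$. Let $\En$ be any Dirichlet form on $L^2(\R)$ with domain $H^s$ and $\En(f)\cong\|(-\Delta)^{s/2}f\|_2^2$. No assumption is made on its jump measure. The form is recurrent, its heat kernel is continuous, and $V_T\cong T^{1/(2s)}$ by scaling. Hence its generator $A$ has an $\Hor^\beta_\infty$ calculus on $L^p$ for
\[ \beta>\frac1{2s-1}\Bigl|\frac1p-\frac12\Bigr|. \]
The same holds for $A+q$, for any locally integrable potential $q\ge0$.

\subsection{The order and the range of $d$ in Theorem \ref{main} are optimal}

We start from a hierarchical Laplacian, see \cite{BGPW}, and add binary trees of weak edges. The edges are too weak to affect the diagonal of the heat kernel. An extra variable $\pm1$ makes the trees visible to the functional calculus.

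\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The trees.} Let $Y=\{0,1,2,\dots\}$ and $t_j=2^{2j/d}$. Let $E_j$ be the operator of averaging over dyadic intervals of length $2^j$, and put
\[ H=\sum_{j\ge1}t_j^{-1}(1-E_j). \]
For $k\ge1$ let $I_k=[2^k,2^{k+1})$. The dyadic intervals $[a,a+2^j)\subset I_k$ with $j\ge1$ have distinct midpoints $a+2^{j-1}$. Join the midpoint of each such interval of length at least $4$ to the midpoints of its two halves. This gives a binary tree with $k$ generations inside $I_k$. Give each of its edges the weight
\[ w_k=\epsilon\Big/\int_0^{t_k}(1+s)^{-d/2}\,ds, \]
where $\epsilon>0$ will be small. Note that $w_k^{-1}\cong2^{k/D}$ if $d<2$, and $w_k^{-1}\lesssim k$ if $d\ge2$. Let $W$ be the weighted adjacency matrix of the union of these trees, and let
\[ A_+=H+\operatorname{diag}(W1)-W. \]
This is a bounded symmetric Markov generator on $Y$. Denote its heat kernel by $q_t$.

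\emph{The upper bound.} For all $j\ge1$ we have
\[ \|f\|_2^2=\|f-E_jf\|_2^2+\|E_jf\|_2^2\le t_j\langle A_+f,f\rangle+2^{-j}\|f\|_1^2. \]
Apply this to $f=q_t(y,\cdot)$. Put $u(t)=\|f\|_2^2\le1$, and choose $j$ with $2^{-j}\le u/2<2^{1-j}$. We obtain Nash's differential inequality $-u'\ge cu^{1+2/d}$. Hence $q_t(y,y')\le C(1+t)^{-d/2}$, with $C$ independent of $\epsilon$.

\emph{The lower bound.} Given $t$ and $y$, let $j\ge1$ be minimal with $t\le\epsilon t_j$. Let $J$ be the dyadic interval of length $2^j$ containing $y$. The jumps of $H$ leave $J$ at rate at most $C/t_j$. Tree edges leave $J$ only if $J\subset I_k$ for some $k>j$. There are then at most four such edges: one at the midpoint of $J$ and three at its left endpoint. Bounding the outflow from $J$, we get
\[ \sum_{y'\notin J}q_t(y,y')\le\frac{Ct}{t_j}+4w_k\int_0^tC(1+s)^{-d/2}\,ds\le C'\epsilon, \]
where the second term is absent if no tree edge leaves $J$. Fix $\epsilon$ with $C'\epsilon\le\frac12$. By the Cauchy--Schwarz inequality,
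\[ q_{2t}(y,y)\ge2^{-j-2}\gtrsim(1+t)^{-d/2}. \]

\emph{The chain.} Let $X=Y\times\{\pm1\}$. Choose $\lambda_0$ larger than $\sup_yA_+(y,y)$ and than $1+4\sup_kw_k$, and put $A_-=\lambda_0-W\ge1$. Let $A$ act as $A_+$ on functions which are even in the second variable, and as $A_-$ on odd ones. Its entry at $((y,\sigma),(y',\sigma'))$ is
\[ \tfrac12\bigl(A_+(y,y')+\sigma\sigma'A_-(y,y')\bigr). \]
All off-diagonal entries are negative, and $A1=0$. So $A$ generates an irreducible symmetric Markov chain. For $x=(y,\sigma)$,
\[ p_t(x,x)=\tfrac12\bigl(q_t(y,y)+e^{-tA_-}(y,y)\bigr)\cong(1+t)^{-d/2}. \]

\emph{The multipliers.} Suppose that $A$ has an $\Hor^\beta_\infty$ calculus on $\ell^p$. By duality we may assume $p<2$. On odd functions supported on the $k$-th tree we have $A=\lambda_0-w_k\mathsf T$, where $\mathsf T$ is the adjacency matrix of that tree.

For $0\le l<k$, let $e_l$ be $2^{-l/2}$ times the indicator function of generation $l$. Then
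\[ \mathsf Te_l=\sqrt2\,(e_{l-1}+e_{l+1}),\qquad e_{-1}=e_k=0. \]
So $\mathsf T$ has spectrum in $[-\sqrt8,\sqrt8]$ on the span of the $e_l$. Moreover $U_{k-1}(\mathsf T/\sqrt8)e_0=e_{k-1}$, where $U_{k-1}$ is the Chebyshev polynomial of the second kind.

Fix an integer $m>\beta$. We have $|U_{k-1}|\le k$ on $[-1,1]$. By Markov's inequality for polynomials, there is a function $g_k$ supported in $[-4,4]$ which equals $U_{k-1}(\cdot/\sqrt8)$ on $[-\sqrt8,\sqrt8]$ and satisfies $\|g_k\|_{C^m}\lesssim k^{2m+1}$. Put
\[ F_k(\lambda)=g_k\bigl((\lambda_0-\lambda)/w_k\bigr). \]
This function is supported in $[1,2\lambda_0]$, and $\|F_k\|_\beta\lesssim k^{2m+1}w_k^{-\beta}$. The operator $F_k(A)$ maps the odd extension of $e_0$ to that of $e_{k-1}$. Comparing $\ell^p$ norms gives
\[ 2^{(k-1)(\frac1p-\frac12)}\lesssim k^{2m+1}w_k^{-\beta}\qquad(k\ge1). \]
If $d<2$, this forces $\beta\ge D(\frac1p-\frac12)$. If $d\ge2$, the right side is polynomial in $k$, a contradiction.
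\end{proof}

\begin{rem}
By the interpolation argument of Section \ref{sec-weak}, the order $D/2$ in Theorem \ref{main} (1) is optimal as well. We leave open what happens at the critical order, and what the best order in Theorem \ref{homog} is.
\end{rem}

\end{document}
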